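\documentclass[notitlepage,11pt]{article}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\whp}{\textbf{whp}}
\DeclareMathOperator{\Var}{Var}

\title{\vspace{-2em}How much expansion and sparsity does supercritical percolation\\ on a regular graph need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Fix $d\ge3$ and $\frac1{d-1}<p<1$. Diskin and Krivelevich proved that if a $d$-regular expander $G$ on $n$ vertices has no dense set of polylogarithmic size, then $G_p$ typically has a giant component of the order predicted by the $d$-regular tree, and all its other components have order $O(\log n)$. They asked whether sets of size $O(\log n)$ would do, and what girth is sufficient. We show that sets of \emph{constant} size, and hence constant girth, suffice. More generally, if $G$ has edge expansion $b\gg1/n$, then sparsity of sets of size $O(1/b)$ yields the same giant component and a second component of order $O(\log(bn)/b)$. Both orders are optimal. Expansion can in turn be replaced by a summability condition on the isoperimetric profile, which is also optimal and allows sets of size $k$ to have only $\log^{1+\epsilon}k$ boundary edges. We also determine the expansion needed at girth $g$ up to a factor polynomial in $g$, and find the asymptotic order of the second component when sets of size $O(\log n/b)$ are sparse.
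\end{abstract}

\section{Introduction}
For a graph $G$ and $p\in[0,1]$, let $G_p$ be the random subgraph that keeps each edge of $G$ independently with probability $p$, and let $L_1$ and $L_2$ be its two largest components. Erd\H{o}s and R\'enyi \cite{ER60} discovered that when $G$ is the complete graph on $n$ vertices and the expected degree is a constant larger than one, \whp\footnote{With high probability, that is, with probability $1-o(1)$ as $n\to\infty$.} $|L_1|$ is linear and $|L_2|$ is logarithmic in $n$. We study which $d$-regular graphs share this behaviour, for fixed $d\ge3$ and $p=\frac{\lambda}{d-1}$ with $1<\lambda<d-1$.

Two constants attached to the infinite $d$-regular tree predict the answer. The first is the probability $y=y(p)$ that the cluster of the root is infinite. It is continuous in $p$, and positive for $p>\frac1{d-1}$. The second is the exponential decay rate of the sizes of finite clusters,
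\begin{equation}\label{eq:I}
I=-\log\lambda-(d-2)\log\frac{d-1-\lambda}{d-2}\ \ge\ \lambda-1-\log\lambda\ \ge\ \frac{(\lambda-1)^2}{2\lambda}.
\end{equation}
For a vertex set $U$, write $e(U)$ for the number of edges it spans and $\partial U$ for the set of edges leaving it. An $n$-vertex graph is a \emph{$b$-expander} if $|\partial U|\ge b|U|$ whenever $|U|\le n/2$.

Pittel \cite{P08} showed that for a random $d$-regular graph, \whp{} $|L_1|=(1+o(1))yn$. For expanders of large girth, Alon, Benjamini and Stacey \cite{ABS04} proved that there is a unique giant component; see \cite{BNP11} for a counterpart on infinite graphs. Krivelevich, Lubetzky and Sudakov \cite{KLS20} proved that its order is close to $yn$. They also constructed, for any $a<1$ and any constant $g$, expanders of girth at least $g$ with $|L_2|=\Omega(n^a)$.

Diskin and Krivelevich \cite{DK} gave a sufficient condition for $|L_2|$ to be logarithmic. They showed that if $G$ is a $b$-expander, $b$ is fixed, and $e(U)\le(1+c)|U|$ whenever $|U|\le\log^Cn$ (with $c$ small and $C$ large), then \whp{} $|L_1|$ is close to $yn$ and $|L_2|\le5\lambda\log n/(\lambda-1)^2$. This covers expanders whose girth is a large multiple of $\log\log n$. They asked whether sparsity of sets of size $O(\log n)$ is enough, and what girth is enough. The recent analogue for site percolation \cite{DKM} makes the same polylogarithmic assumption. For growing degree, a trade-off between global and local expansion that determines $|L_1|$ was found in \cite{DKKM}.

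We answer both questions, and weaken the global assumption as well. The \emph{isoperimetric profile} of $G$ is the non-decreasing function
\[
\Phi(k)=\min\{|\partial U|\colon k\le|U|\le n/2\},\qquad\text{where }\min\varnothing=\infty .
\]

\begin{theorem}\label{th:main}
Fix an integer $d\ge3$ and constants $1<\lambda<d-1$ and $0<\alpha<1$, and let $p=\frac\lambda{d-1}$. There are constants $c=c(d,\lambda,\alpha)>0$ and $C=C(d,\lambda)>0$ with the following property. Let $K=K(n)=o(n)$ be a positive integer, and let $G$ be a $d$-regular $n$-vertex graph such that
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item\label{q:global} $\sum_{j\ge0}1/\Phi(2^jK)\le c$; and
\item\label{q:local} $e(U)\le(1+c)|U|$ for every $U\subseteq V(G)$ with $|U|\le K$.
\end{enumerate}
Then \whp{} the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(1-\alpha)yn\le|L_1|\le(1+\alpha)yn$.
\item $|L_2|\le\sqrt{Kn}$ and $\Phi(|L_2|)\le C\log(n/|L_2|)$.
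\item If in addition $\Phi(K)>C\log n$, then $(1-\alpha)\frac{\log n}{I}\le|L_2|\le(1+\alpha)\frac{\log n}I$.
\end{enumerate}
\end{theorem}

Substituting $\Phi(k)\ge bk$ gives the following.

\begin{corollary}\label{cor}
With the same constants, let $G$ be a $d$-regular $b$-expander on $n$ vertices, where $bn\to\infty$. If \ref{q:local} holds with $K=\lceil2/(cb)\rceil$, then \whp{}
\begin{equation}\label{eq:conclusion}
\left|1-\frac{|L_1|}{yn}\right|\le\alpha\qquad\text{and}\qquad|L_2|\le\frac{C\log(bn)}b .
\end{equation}
If \ref{q:local} holds with $K=\lceil2C\log n/b\rceil=o(n)$, then moreover \whp{} $\left|1-I|L_2|/\log n\right|\le\alpha$.
\end{corollary}

Thus, for fixed $b$, sparsity is needed only on sets of constant size, and constant girth suffices. This is consistent with the examples of \cite{KLS20}, where $b$ is chosen after the girth. By \eqref{eq:I}, the last assertion improves the bound on $|L_2|$ in \cite{DK} to the exact leading constant, using only sets of size $O(\log n)$. (Unlike in \cite{DK}, we let $c$ depend on $d$.)

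Theorem \ref{th:main} also applies to graphs that are far from expanding. If $\Phi(k)\ge f(k)$ for $k\ge k_0$, where $f$ is a fixed function with $\sum_j1/f(2^j)<\infty$, then \ref{q:global} holds with a constant $K$, and girth larger than $K$ gives \ref{q:local}. One may take $f(k)=\log^{1+\epsilon}k$. For $f(k)=k^a$ one gets $|L_2|=O(\log^{1/a}n)$.

Our second theorem determines how much expansion is needed at a given girth. Let $N(g)$ be the least order of a $d$-regular graph of girth at least $g$. It is known that $(d-1)^{g/2-1}\le N(g)\le d^g$.

\begin{theorem}\label{th:girth}
Let $d,\lambda,\alpha,p,C$ be as in Theorem \ref{th:main}. There are constants $g_0,\kappa>0$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $G$ is a $d$-regular $b$-expander of girth at least $g=g(n)\ge g_0$, and $b\ge g^{11}/N(g)$, then \eqref{eq:conclusion} holds \whp;
\item for every $g\ge g_0$ there are arbitrarily large $d$-regular $(\kappa/N(g))$-expanders of girth at least $g$ for which \whp{} $|L_1|=o(n)$.
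\end{enumerate}
\end{theorem}

So as $b\to0$ the girth needed is $\Theta(\log(1/b))$, and $(2+o(1))\log_{d-1}(1/b)$ is sufficient for every fixed $\lambda$. Finally, we show that the summability condition, both sparsity scales in Corollary \ref{cor}, and the bound on $|L_2|$ in \eqref{eq:conclusion} are optimal.

\begin{theorem}\label{th:tight}
Fix $d\ge3$, $\frac1{d-1}<p<1$ and $c>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $f\colon\mathbb N\to(0,\infty)$ be non-decreasing, with $f(2k)\le2f(k)$ and $\sum_j1/f(2^j)=\infty$. There is $k_0$ such that, for all $g$ and $\alpha>0$, there are arbitrarily large $d$-regular graphs of girth at least $g$ with $\Phi(k)\ge f(k)$ for all $k\ge k_0$, for which \whp{} $|L_1|\le\alpha n$.
\end{enumerate}
Moreover, there is $\kappa>0$ such that whenever $b=b(n)\le\kappa$ and $bn\to\infty$, there are $d$-regular $b$-expanders on $(1+o(1))n$ vertices of each of the following kinds:
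\begin{enumerate}[label=\textup{(\alph*)},start=2]
\item \ref{q:local} holds with $K=\kappa/b$, and \whp{} $|L_1|=o(n)$;
\item \ref{q:local} holds with $K=\kappa\log(bn)/b$, and \whp{} $|L_2|>\kappa\log(bn)/b$.
\end{enumerate}
\end{theorem}

Two recent papers are close to ours in method. The dyadic sum in \ref{q:global} appears in the work of Hartarsky, Severo and Teixeira \cite{HST}, who use an edge-contraction process to deduce percolation on weighted graphs from isoperimetry. We too count cuts by random contraction, an idea due to Karger (see \cite{KS96}), and we do not claim the role of this sum as new. Our task is to make such a count effective for every $p>\frac1{d-1}$, where most vertices may lie outside the large components. Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST} proved that on infinite transitive graphs, finite supercritical clusters have tails exponential in $\Phi$. Lemma \ref{l:pairs} is an estimate of this type without symmetry, and its proof adapts a sprinkling argument from \cite{H23,DERST}.

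Section \ref{s:prelim} contains notation and auxiliary lemmas. We prove Theorem \ref{th:main} in Section \ref{s:proof}, and Theorems \ref{th:girth} and \ref{th:tight} in Section \ref{s:tight}. Section \ref{s:discuss} lists some remaining questions.

\section{Preliminaries}\label{s:prelim}
Throughout, $G=(V,E)$ is a $d$-regular graph on $n$ vertices, and $n$ is large. A vertex set is \emph{connected} if it induces a connected subgraph of $G$. A set $A$ \emph{splits} a set $P$ if $P$ meets both $A$ and $V\setminus A$. We couple the graphs $G_r$, $r\in[0,1]$, in the usual monotone way. We write $\cC_r(Y)$ for the set of vertices joined to $Y$ in $G_r$, and $Z_k(r)$ for the number of vertices $v$ with $|\cC_r(v)|\ge k$. Logarithms are natural unless a base is shown.

\subsection{The Breadth First Search process}\label{s:BFS}
To explore $\cC_p(Y)$, start with $Z=Y$. As long as $\partial Z$ contains an edge that has not been queried, query the first such edge in breadth first order. If it belongs to $G_p$, add its outer endpoint to $Z$. The run is determined by the sequence of answers. At the end $Z=\cC_p(Y)$, there have been $|Z|-|Y|$ positive answers, and every edge of $\partial Z$ has been answered negatively.

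For $0\le\xi<1/2$, put $I_\xi(\lambda)=-\log\lambda-(d-2-2\xi)\log\frac{d-1-\lambda}{d-2}$. This tends to $I>0$ as $\xi\to0$.

\begin{lemma}\label{l:BFS}
Let $p=\frac\lambda{d-1}$ with $1<\lambda<d-1$, let $I_\xi(\lambda)>0$, and let $Z=\cC_p(Y)$ for some $Y\subseteq V$. Then for every $k$,
\[
\PP\big[|Z|\ge k\text{ and }e(Z)\le(1+\xi)|Z|\big]\le e^{-I_\xi(\lambda)k}.
\]
\end{lemma}
\begin{proof}
A run that ends with such a set $Z$ has at most $|Z|$ positive answers and at least $|\partial Z|\ge(d-2-2\xi)|Z|$ negative ones. Changing the parameter from $\frac1{d-1}$ to $p$ multiplies the probability of a positive answer by $\lambda$, and that of a negative answer by $\frac{d-1-\lambda}{d-2}$. So it multiplies the probability of the run by at most $e^{-I_\xi(\lambda)k}$. Now sum over these runs.
\end{proof}

\subsection{Auxiliary Lemmas}
We use Chernoff's bound in the form $\PP[X\le\EE X/2]\le e^{-\EE X/8}$ for binomial $X$.

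\begin{lemma}\label{l:partition}
If $G$ is connected and $1\le m\le n$, then $V$ can be partitioned into connected sets of sizes between $m$ and $dm$.
\end{lemma}
\begin{proof}
Root a spanning tree at a leaf. While at least $m$ vertices remain, take a lowest vertex whose subtree has at least $m$ vertices, and remove that subtree. It has at most $1+(d-1)(m-1)$ vertices. Add the at most $m-1$ leftover vertices to the last subtree removed.
\end{proof}

\begin{lemma}\label{l:var}
For all $k$ and $r$, we have $\Var Z_k(r)\le2k\frac{\mathrm d}{\mathrm dr}\EE Z_k(r)\le2dk^2n$.
\end{lemma}
\begin{proof}
Let $\Delta_e\in[0,2k]$ be the difference between the values of $Z_k(r)$ with and without the edge $e$. The derivative equals $\sum_e\EE\Delta_e$, and the Efron--Stein inequality bounds the variance by $\sum_e\EE\Delta_e^2$.
\end{proof}

The next lemma is a variant of one in \cite{DK}.

\begin{lemma}\label{l:tree}
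For all $k$ and $\zeta>0$ there is $R$ such that, if $G$ is connected, $n\ge R$, and $e(U)\le|U|$ whenever $|U|\le3R$, then $\EE Z_k(r)\ge(y(r)-\zeta)n$ for all $r$.
\end{lemma}
\begin{proof}
Take $R\ge4k+2$. Two distinct cycles of length at most $2k+1$ are at distance more than $2R$, as otherwise some set of at most $3R$ vertices would span more edges than vertices. The $R$-neighbourhoods of these cycles are therefore disjoint, so there are at most $n/R$ such cycles. Hence, for all but $(2k+1)d^{k+1}n/R\le\zeta n$ vertices $v$, the ball of radius $k$ around $v$ induces a tree. For these vertices, $\PP[|\cC_r(v)|\ge k]\ge y(r)$.
\end{proof}

The following known facts are used only in Section \ref{s:tight}.

\begin{lemma}\label{l:known}
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{\cite{AHL02}} A graph of girth at least $g$ and average degree $\bar d\ge2$ has at least $(\bar d-1)^{g/2-1}$ vertices.
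\item \textup{\cite{ES63}} For $r\ge2$ and $g\ge3$, there is an $r$-regular graph of girth at least $g$ on at most $4r^{g-2}$ vertices.
\item For $r\ge3$ there is $h_r\in(0,1)$ with the following property. For all $c>0$ and $R$ there is $\nu>0$ such that, for every large $N$ with $rN$ even, some $r$-regular $h_r$-expander on $N$ vertices has girth larger than $R$ and satisfies $e(U)\le(1+c)|U|$ whenever $|U|\le\nu N$.
\end{enumerate}
\end{lemma}
For (iii), a random $r$-regular graph has the expansion \cite{B88} and the sparsity \cite[Section 4.6]{HLW06} \whp, and has the girth with probability bounded away from zero \cite{W99}.

\section{Proof of Theorem \ref{th:main}}\label{s:proof}
In this section $G$ satisfies \ref{q:global} and \ref{q:local}, and $c\le1/4$ is sufficiently small. By \ref{q:local}, $|\partial U|\ge(d-2-2c)|U|\ge|U|/2$ whenever $|U|\le K$. By \ref{q:global}, $1/c\le\Phi(K)\le dK$. Hence
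\begin{equation}\label{eq:basic}
K\ge\frac1{cd}\qquad\text{and}\qquad\Phi(k)\ge\min\{k/2,1/c\}.
\end{equation}
In particular, $G$ is connected.

We use sprinkling, as in \cite{AKS82}. We first show that any set $X$ meets a component of order larger than $K$, except with probability exponentially small in $|X|$, at a rate independent of $K$ (Lemma \ref{l:hit}). Next, we show that few cuts respect, or nearly respect, a partition into large connected sets (Lemmas \ref{l:contract} and \ref{l:count}). We apply this count at two scales. At a constant scale it shows that the relevant cuts have many edges near large components. At scale $K$ it allows a union bound over the cuts that the sprinkled edges must cross. It follows that two fixed large connected sets are very likely to be joined (Lemma \ref{l:sets}). Finally, we pass from fixed sets to components (Lemma \ref{l:pairs}).

The first lemma does not use \ref{q:global}.

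\begin{lemma}\label{l:hit}
For $1<\lambda<d-1$ and $p=\frac\lambda{d-1}$, there are $c_0,\gamma_0,n_0>0$, depending only on $d$ and $\lambda$, with the following property. Let $G$ be connected, with $n\ge n_0$, and satisfy \ref{q:local} with $c\le c_0$. Then for every $X\subseteq V$, the probability that $X$ meets no component of $G_p$ of order larger than $K$ is at most $3e^{-\gamma_0|X|}$.
\end{lemma}
\begin{proof}
Let $\lambda'=\frac{1+\lambda}2$ and $p'=\frac{\lambda'}{d-1}$, and define $\epsilon$ by $(1-\epsilon)^2(1-p')=1-p$. We expose $G_p$ in three independent rounds, with probabilities $\epsilon$, $p'$ and $\epsilon$. Fix $\xi>0$ with $I_\xi(\lambda')>0$, and set $h=\lceil4/(\epsilon\xi)\rceil$, $n_0=h$ and $c_0=\epsilon\xi/5$.

Partition $V$ into connected sets of sizes between $h$ and $dh$. At least $|X|/(dh)$ of them meet $X$. Each has a spanning tree in the first round with probability at least $\epsilon^{dh}$, independently of the others. Let $Y$ be the union of the parts that meet $X$ and have such a tree, and let $\mu=\epsilon^{dh}/(2dh)$. Then $|Y|\ge\mu|X|$, except with probability at most $e^{-\mu|X|/4}$.

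Let $Z$ be the set of vertices joined to $Y$ in the second round. By Lemma \ref{l:BFS}, $e(Z)>(1+\xi)|Z|$, except with probability at most $e^{-I_\xi(\lambda')\mu|X|}$. The first two rounds contain a spanning forest $F$ of $Z$ in which every tree meets $X$ and has at least $h$ vertices. At least $\xi|Z|$ edges of $G[Z]$ lie outside $F$. The third round retains at least $\epsilon\xi|Z|/2$ of them, except with probability at most $e^{-\epsilon\xi\mu|X|/8}$.

If all three rounds succeed, then $G_p[Z]$ has at least $(1-1/h+\epsilon\xi/2)|Z|>(1+c)|Z|$ edges. So one of its components $U$ has $e(U)>(1+c)|U|$, and $|U|>K$ by \ref{q:local}. This component contains a tree of $F$, and therefore meets $X$.
\end{proof}

We turn to counting cuts. A \emph{bond} is a set $A$ with $1\le|A|\le n/2$ such that $A$ and $V\setminus A$ are both connected. The \emph{level} of a nonempty set $U$ is $\lfloor\log_2|U|\rfloor$. Put
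\[
\phi_j=\min\{|\partial U|\colon2^{j-1}\le|U|<2^{j+1},\ |U|\le n/2\}.
\]
If the minimum is attained by a set of size at most $K$, then $\phi_j\ge2^{j-2}$. Otherwise $2^{j+1}>K$ and $\phi_j\ge\Phi(\max\{K,2^{j-1}\})$. So by \ref{q:global}, for every integer $m\ge1$,
\begin{equation}\label{eq:sigma}
\sum_{j\ge\lfloor\log_2m\rfloor}\frac1{\phi_j}\le\sigma(m):=\frac{16}m+3c\le17 .
\end{equation}
Set $\eta(m)=32\sigma(m)^{2/3}$, and note that $\eta(m)\le300$.

\begin{lemma}\label{l:contract}
Let $\cP$ be a partition of $V$ into connected sets, and let $P_u$ denote the part containing $u$. There is a random family $\cF$ of subsets of $V$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item for all $v$ and $t$, the family $\cF$ contains at most $17t$ bonds $A$ with $v\in A$ and $|\partial A|=t$;
\item if a bond $A$ splits no part of $\cP$, then $\PP[A\in\cF]\ge\exp\big\{-\sum_{uw\in\partial A}\big(\eta(|P_u|)+\eta(|P_w|)\big)\big\}$.
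\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a partition of $V$ into \emph{clusters}, starting from $\cP$. While there are at least two clusters, select a smallest one, $D$, breaking ties by a fixed rule. Choose a uniformly random edge of $\partial D$, and merge the two clusters that it joins. Let $\cF$ consist of the sets that are clusters of minimum size at some step.

If $D\subsetneq D'$ are in $\cF$, then $D'$ contains another cluster from the step at which $D$ had minimum size, so $|D'|\ge2|D|$. Thus the members of $\cF$ that contain $v$ have distinct levels. A bond of level $j$ with $t$ boundary edges has $\phi_j\le t$, and by \eqref{eq:sigma} there are at most $17t$ such $j$. This proves (i).

For (ii), consider a run in which no edge of $\partial A$ is chosen, stopped as soon as $A$ is a cluster of minimum size. In such a run $A$ splits no cluster. Since $|A|\le n/2$, every cluster $D$ selected before the stop is a proper subset of $A$ or of $V\setminus A$. Put
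\[
t_D=|\partial D\cap\partial A|\qquad\text{and}\qquad i_D=|\partial D\setminus\partial A|.
\]
As $A$ is a bond, $i_D\ge1$. The step avoids $\partial A$ with probability $(1+t_D/i_D)^{-1}$. It therefore suffices to show that, along every such run, $\sum_D\log(1+t_D/i_D)$ is at most the sum in (ii).

An \emph{end} is a pair $(u,e)$ with $u\in e\in\partial A$. Divide the cost $\log(1+t_D/i_D)$ equally among the $t_D$ ends with $u\in D$. Fix an end $(u,e)$, and let $m=|P_u|$ and $\sigma=\sigma(m)$. We show that this end pays at most $\eta(m)$. The selected clusters containing $u$ have distinct levels, all at least $\lfloor\log_2m\rfloor$. If such a cluster $D$ has level $j$ and $i_D\ge\phi_j/4$, then it charges our end at most $1/i_D\le4/\phi_j$. These charges total at most $4\sigma$.

Let $D_1\subset D_2\subset\cdots$ be the other selected clusters containing $u$, let $j_1<j_2<\cdots$ be their levels, and let $D_0=\varnothing$. Since $|D_s|/2\le|D_s\setminus D_{s-1}|\le n/2$, we have
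\[
\phi_{j_s}\le|\partial(D_s\setminus D_{s-1})|\le t_{D_s}-t_{D_{s-1}}+i_{D_s}+i_{D_{s-1}}.
\]
Sum over $s\le r$, and use $i_{D_s}<\phi_{j_s}/4$, the Cauchy--Schwarz inequality and \eqref{eq:sigma}. This gives
\[
t_{D_r}\ge\frac12\sum_{s\le r}\phi_{j_s}\ge\frac{r^2}{2\sigma}.
\]
As $\log(1+t)\le3t^{1/3}$, the cluster $D_r$ charges our end at most $3t_{D_r}^{-2/3}\le3(2\sigma)^{2/3}r^{-4/3}$. The sum over $r$ is at most $20\sigma^{2/3}$. Altogether the end pays at most $4\sigma+20\sigma^{2/3}\le\eta(m)$.
\end{proof}

\begin{lemma}\label{l:count}
Let $\cP$ be a partition of $V$ into connected sets, let $v\in V$, and consider the bonds $A$ with $v\in A$ and $|\partial A|=t$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If all parts have size at least $K$, then at most $17te^{2\eta(K)t}$ of these bonds split no part.
\item For every $m$ there is $\beta=\beta(d,m)\in(0,\frac12)$ such that, if all parts have size between $m$ and $dm$, then at most $17te^{(2\eta(m)+1/m)t}$ of these bonds split at most $\beta t$ parts.
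\end{enumerate}
\end{lemma}
\begin{proof}
In (i), each bond to be counted belongs to $\cF$ with probability at least $e^{-2\eta(K)t}$, and $\cF$ contains at most $17t$ of them.

For (ii), first break each part into singletons, independently with probability $\beta$, and then apply Lemma \ref{l:contract} to the resulting partition. Suppose that $A$ splits at most $\beta t$ parts. At most $2t$ parts touch $\partial A$, and they include the split parts. With probability at least $\beta^{\beta t}(1-\beta)^{2t}$, the broken parts among them are exactly the split ones. In this case $A$ splits no part of the new partition, and at most $d^2m\beta t$ ends lie in broken parts. Thus
\[
\PP[A\in\cF]\ge\beta^{\beta t}(1-\beta)^{2t}e^{-2\eta(m)t-300d^2m\beta t}\ge e^{-(2\eta(m)+1/m)t}
\]
when $\beta$ is small enough, and we conclude as in (i).
\end{proof}

We can now carry out the sprinkling.

\begin{lemma}\label{l:sets}
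For $\frac1{d-1}<p<1$ there are $c_1,C_1,\gamma>0$, depending only on $d$ and $p$, such that the following holds when $c\le c_1$. For every integer $k\ge1$ and all connected sets $S,T$ of size at least $k$,
\[
\PP[\cC_p(T)\cap S=\varnothing]\le C_1e^{-\gamma\Phi(k)}.
\]
\end{lemma}
\begin{proof}
We may assume that $S$ and $T$ are disjoint, so that $k\le n/2$ and $\Phi(k)\le dk$. Fix $p_1\in(\frac1{d-1},p)$, and write $G_p$ as the union of independent random subgraphs $G_1$ and $G_2$ with edge probabilities $p_1$ and $\epsilon$. Let $\gamma_0$ be given by Lemma \ref{l:hit} for $p_1$, and let $\gamma_1=\gamma_0/(4d^2)$. Choose $m$ so large that
\[
4ed^2m\le e^{\gamma_0m/2}\qquad\text{and}\qquad64(17/m)^{2/3}+1/m\le\gamma_1/2 .
\]
Take $\beta$ from Lemma \ref{l:count}, and let $\gamma_2=\beta\epsilon^{2dm}/(2d^2m)$. Finally, take $c_1\le1/(3m)$ so small that Lemma \ref{l:hit} applies and $2\eta(K)\le\gamma_2/2$. This is possible by \eqref{eq:basic}. Note that $2\eta(m)+1/m\le\gamma_1/2$.

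Fix a partition of $V$ into connected \emph{pieces} of sizes between $m$ and $dm$. Fix one vertex of $S$ and one of $T$. Call a bond $A$ \emph{relevant} if it contains one of these two vertices and $|\partial A|\ge\Phi(k)$.

\smallskip\noindent\emph{The first round.} Expose $G_1$. A \emph{core} is a component of $G_1\cup G[S]\cup G[T]$ of order larger than $K$. A piece is \emph{good} if it meets a core, and \emph{bad} otherwise. An edge of $G$ is \emph{good} if both its endpoints lie in good pieces. Consider the following events.
\begin{enumerate}[label=(E\arabic*)]
\item\label{e1} Each of $S$ and $T$ is contained in a core.
\item\label{e2} For every relevant bond $A$ that splits at most $\beta|\partial A|$ pieces, at least half of the edges of $\partial A$ are good.
\end{enumerate}
By Lemma \ref{l:hit}, \ref{e1} fails with probability at most $6e^{-\gamma_0k}$. For \ref{e2}, fix $A$ and let $t=|\partial A|$. A piece touches at most $d^2m$ edges. So if $A$ violates \ref{e2}, then $r=\lceil t/(2d^2m)\rceil$ of the at most $2t$ pieces touching $\partial A$ are bad. Applying Lemma \ref{l:hit} to unions of $r$ pieces, we see that this has probability at most
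\[
3\binom{2t}re^{-\gamma_0mr}\le3\left(4ed^2m\,e^{-\gamma_0m}\right)^r\le3e^{-\gamma_1t}.
\]
By Lemma \ref{l:count}(ii), \ref{e2} fails with probability at most $\sum_{t\ge\Phi(k)}102te^{-\gamma_1t/2}$. From now on, fix $G_1$ satisfying \ref{e1} and \ref{e2}.

\smallskip\noindent\emph{Cells.} We extend the cores to a partition of $V$ into connected \emph{cells}, one for each core. In every good piece, take a spanning forest (in $G$) in which each tree contains exactly one core vertex, and assign the tree to the cell of that vertex. Then assign the bad pieces one at a time, each entirely to a cell adjacent to it. This is possible because $G$ is connected. Every cell has more than $K$ vertices. Moreover, for each good edge $xx'$ between two cells, there is a path in $G$ that joins their cores and stays within the pieces of $x$ and $x'$. Fix one such path for each of these edges.

Let $A$ be a relevant bond that splits no cell, and let $t=|\partial A|$. We claim that $\partial A$ has at least $\beta t$ good edges. If $A$ splits at most $\beta t$ pieces, this follows from \ref{e2}. Otherwise it holds because every piece split by $A$ is good and contains an edge of $\partial A$.

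\smallskip\noindent\emph{The second round.} Among these good edges we can greedily choose at least $\beta t/(2d^2m)$, no two of which touch a common piece. Their paths are disjoint, and each has fewer than $2dm$ edges. The probability that $G_2$ contains none of these paths is at most $e^{-\gamma_2t}$. Apply Lemma \ref{l:count}(i) to the partition into cells. Except with probability at most $\sum_{t\ge\Phi(k)}34te^{-\gamma_2t/2}$, we obtain:
\begin{enumerate}[label=(E\arabic*),start=3]
\item\label{e3} Every relevant bond $A$ that splits no cell has a boundary edge between two cells whose cores are joined in $G_2$.
\end{enumerate}

Suppose that \ref{e3} holds and that $S$ is not joined to $T$ in $G_p$. Then it is not joined to $T$ in $G'=G_p\cup G[S]\cup G[T]$ either. Let $D$ be the union of the cells whose cores are joined to $S$ in $G'$. By \ref{e1}, $S\subseteq D$ and $T\cap D=\varnothing$. Let $D_0$ be the component of $G[D]$ containing $S$, and let $B$ be the component of $G-D_0$ containing $T$. Both $B$ and $V\setminus B$ are connected unions of cells, and $\partial B\subseteq\partial D_0\subseteq\partial D$. The smaller of these two sets contains $S$ or $T$, so it is a relevant bond. By the definition of $D$, it violates \ref{e3}, a contradiction. Adding the three failure probabilities proves the lemma.
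\end{proof}

\begin{lemma}\label{l:pairs}
For $\frac1{d-1}<q<p<1$ there are $c_2,C_2,\gamma>0$, depending only on $d$, $q$ and $p$, such that the following holds when $c\le c_2$. For all $v,w\in V$ and every integer $k\ge1$,
\[
\PP\big[|\cC_q(w)|\ge k,\ |\cC_p(v)|\ge k,\ w\notin\cC_p(v)\big]\le C_2e^{-\gamma\Phi(k)}.
\]
\end{lemma}
\begin{proof}
Let $0<r<s<1$, and define $a\in(0,1)$ by $1-r=(1-s)^{1-a}$. Suppose that a set $T$ satisfies
\begin{equation}\label{eq:hyp}
\PP\big[|\cC_r(T)|\ge k,\ \cC_r(T)\cap S=\varnothing\big]\le\delta\quad\text{for every connected $S$ with $|S|\ge k$.}
\end{equation}
We claim that then
\begin{equation}\label{eq:transfer}
\PP\big[|\cC_r(T)|\ge k,\ |\cC_s(u)|\ge k,\ \cC_s(u)\cap T=\varnothing\big]\le\delta^a\quad\text{for every $u\in V$.}
\end{equation}
In the sums below, $(M,S)$ ranges over pairs of disjoint sets of size at least $k$. Let $e(M,S)$ be the number of edges between them, and let $\pi(M,S)=\PP[\cC_r(T)=M]\,\PP[\cC_s(u)=S]$. The events $\cC_r(T)=M$ and $\cC_s(u)=S$ share only the edges between $M$ and $S$. The first requires them to be absent from $G_r$, and the second requires them to be absent from $G_s$. So the probability in \eqref{eq:transfer} equals $\sum\pi(M,S)(1-r)^{-e(M,S)}$. By H\"older's inequality, this is at most
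\[
\Big(\sum\pi(M,S)\Big)^a\Big(\sum\pi(M,S)(1-s)^{-e(M,S)}\Big)^{1-a}.
\]
The first sum is at most $\delta$, by \eqref{eq:hyp} applied to each $S$. The second is at most $1$, because $\PP[\cC_s(u)=S](1-s)^{-e(M,S)}$ is the probability that $S$ is the component of $u$ in $G_s-M$. This proves the claim.

Fix $q_0\in(\frac1{d-1},q)$. By Lemma \ref{l:sets}, every connected $T$ with $|T|\ge k$ satisfies \eqref{eq:hyp} with $r=q_0$ and $\delta=C_1e^{-\gamma\Phi(k)}$. Apply the claim with $s=q$ and $u=w$. Its conclusion, taken over all such $T$, says that $\{w\}$ satisfies \eqref{eq:hyp} with $r=q$ and with $\delta^a$ in place of $\delta$. A second application, with $s=p$ and $u=v$, gives the lemma with a smaller $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Parts (a) and (b).} The variable $|\cC_p(v)|$ is stochastically dominated by the size of the cluster of the root in the $d$-regular tree. So $\EE Z_k(p)\le(1+\alpha/2)yn$ for a large constant $k$. By Lemma \ref{l:var} and Chebyshev's inequality, \whp{} $|L_1|\le(1+\alpha)yn$.

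Let $\zeta=\alpha y/4$, and fix $\frac1{d-1}<q_1<q_2<q_3<p$ with $y(q_1)\ge y-\zeta$. Let $C_2$ and $\gamma$ be valid in Lemma \ref{l:pairs} for both $(q_1,q_2)$ and $(q_3,p)$. By \eqref{eq:basic}, we can choose a constant $k_0$, and then $c$, so that $C_2e^{-\gamma\Phi(k_0)}\le\zeta^2$. By \eqref{eq:basic} and \ref{q:local}, $e(U)\le|U|$ whenever $|U|<1/(cd)$. So for small $c$, Lemma \ref{l:tree} shows that $Z=Z_{k_0}(q_1)$ satisfies $\EE Z\ge(y-2\zeta)n$.

Let $\ell$ be the order of the largest component of $G_{q_2}$. Let $Y$ count the ordered pairs of vertices that are both counted by $Z$ and are not joined in $G_{q_2}$. Then $Y\ge Z(Z-\ell)$, and so $\ell\ge Z-\sqrt Y$. Lemma \ref{l:pairs} gives $\EE Y\le\zeta^2n^2$. Hence $\EE\ell\ge(y-3\zeta)n$.

Let $C=\max\{3/\gamma,d/I\}$, and assume $c\le1/C$. Let $k_1$ be the least positive integer with $\Phi(k_1)>C\log(n/k_1)$. As $\Phi$ is monotone, \ref{q:global} gives $\Phi(2^jK)\ge(j+1)/c$. Taking $j=\lfloor\log_2\sqrt{n/K}\rfloor$ shows that $k_1\le\lceil\sqrt{Kn}\rceil=o(n)$.

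To obtain concentration we choose a good parameter, as in \cite{BBLR12}. By the mean value theorem, there is $r=r(n)\in(q_2,q_3)$ at which $\frac{\mathrm d}{\mathrm dr}\EE Z_{k_1}(r)\le n/(q_3-q_2)$. Then $\Var Z_{k_1}(r)=o(n^2)$ by Lemma \ref{l:var}, while $\EE Z_{k_1}(r)\ge\EE\ell-k_1$. So \whp{}
\begin{equation}\label{eq:many}
Z_{k_1}(q_3)\ge Z_{k_1}(r)\ge(y-4\zeta)n=(1-\alpha)yn.
\end{equation}

Suppose that a component of $G_{q_3}$ and a component of $G_p$, both of order at least $k_1$, are disjoint. Then the event of Lemma \ref{l:pairs}, with $q=q_3$ and $k=k_1$, holds for at least $k_1^2$ pairs $(v,w)$. By Markov's inequality, this has probability at most
\[
C_2(n/k_1)^2e^{-\gamma\Phi(k_1)}\le C_2k_1/n=o(1).
\]
Thus \whp{} every component of $G_p$ of order at least $k_1$ contains all the vertices counted by $Z_{k_1}(q_3)$. Together with \eqref{eq:many}, this gives $|L_1|\ge(1-\alpha)yn$ and $|L_2|<k_1$, which proves (a) and (b). Since (b) does not involve $\alpha$, the constant $C$ obtained for $\alpha=1/2$ serves for all $\alpha$, after decreasing $c$ if necessary.

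\smallskip\noindent\emph{Part (c).} By (b), \whp{} $|L_2|<K$, so \ref{q:local} applies to $L_2$. Take $c$ so small that $(1+\alpha)I_c(\lambda)>I$. Lemma \ref{l:BFS} and a union bound over the starting vertex show that \whp{} $|L_2|\le(1+\alpha)\log n/I$.

For the lower bound, let $k=\lceil(1-\alpha)\log n/I\rceil$. Then $k\le\Phi(K)/d\le K$. Put $a=d-2-2c$ and $z=\lfloor a(k-1)\rfloor$. Every sequence of $k-1$ positive and $z$ negative answers has a cyclic shift in which each prefix has at most $a$ times as many negative answers as positive ones. Feed such a shift to the search of Section \ref{s:BFS}, started at a vertex $v$. The search does not stop early: when $|Z|=j\le k$, at most $a(j-1)$ answers have been negative, whereas $|\partial Z|\ge aj$. The positively answered edges form a $k$-vertex tree, and this tree determines the sequence. So $v$ lies in at least
\[
\frac1{k-1+z}\binom{k-1+z}{z}=\left(\frac{(1+a)^{1+a}}{a^a}+o(1)\right)^k
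\]
subtrees of $G$ with $k$ vertices. Each of them is a component of $G_p$ with probability at least $p^{k-1}(1-p)^{(d-2)k+2}$. As $c\to0$, we have $p(1-p)^{d-2}(1+a)^{1+a}a^{-a}\to e^{-I}$. So for small $c$, the number $X$ of tree components of order $k$ satisfies $\EE X\ge n^{\alpha/2}$.

Two disjoint trees with no edge of $G$ between them are components independently, and a component of order $k$ is adjacent to at most $dk$ other components. Therefore $\EE X^2\le(\EE X)^2+(dk+1)\EE X$. By Chebyshev's inequality, \whp{} $X\ge2$, and then $|L_2|\ge k$.
\end{proof}

\section{Proofs of Theorems \ref{th:girth} and \ref{th:tight}}\label{s:tight}
For the first part of Theorem \ref{th:girth}, we show that a set with very small boundary can be completed to a regular graph of girth at least $g$ that is not much larger.

\begin{proof}[Proof of Theorem \ref{th:girth}(a)]
Let $K=g^3$. By Lemma \ref{l:known}(i), $K=O(\log^3n)$, and every set of at most $K$ vertices induces average degree at most $1+g^{6/(g-2)}$. So \ref{q:local} holds when $g_0$ is large.

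We claim that $\Phi(K)\ge g^2$. Suppose instead that $g^3\le|U|\le n/2$ and $1\le D=|\partial U|<g^2$. Then $G[U]$ has average degree at least $d-1/g$, so $|U|\ge\frac12(d-1)^{g/2-1}$. Let $F$ consist of two disjoint copies of $G[U]$. Each edge of $\partial U$ gives a pair of \emph{twins} in $F$, namely the two copies of its endpoint in $U$. Greedily choose $D$ \emph{special} edges of $F$, at distance at least $g/3$ from one another and from all twins. This is possible because only $O(g^2(d-1)^{g/3})$ edges are ever excluded.

By Lemma \ref{l:known}(ii), there is a $2D$-regular graph $H$ of girth at least $6$ on at most $64D^4$ vertices. Orient it so that all in-degrees and out-degrees equal $D$. Place a copy of $F$ at each vertex, and match its twin pairs to the outgoing arcs and its special edges to the incoming arcs. For an arc with twins $u,u'$ and special edge $xx'$, delete $xx'$ and add $ux$ and $u'x'$. The resulting graph is $d$-regular.

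We check that its girth is at least $g$. A cycle that is not contained in one copy of $F$ is cut by its new edges into paths, each within one copy. Suppose that one of these paths is entered and left through the two edges of a single arc. As twins lie in different components of $F$, the path joins $x$ to $x'$ in $F-xx'$, and so has length at least $g-1$. If there is no such path, the cycle projects to a non-backtracking closed walk in $H$, and so has at least six new edges. Then at least three of the paths have an end on a special edge, and each of these has length at least $g/3$.

Hence $N(g)\le128D^4|U|\le g^9|U|$. This gives $D\ge b|U|\ge g^2$, a contradiction, and the claim follows.

Since $b\ge1/N(g)\ge d^{-g}$, we now have $\Phi(2^jK)\ge\max\{g^2,2^jd^{-g}g^3\}$. So the sum in \ref{q:global} is $O(1/g)$, which is at most $c$ for large $g_0$. Also $bn\ge\max\{g^{11},nd^{-g}\}\to\infty$. Theorem \ref{th:main} now gives \eqref{eq:conclusion}.
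\end{proof}

In all our examples, the vertices of a multigraph $H$ are replaced by \emph{blocks}, and the edges of $H$ become the edges between blocks. Every component of $G_p$ then lies within the blocks of a single component of $H_p$.

One choice of $H$ is used twice. Fix $\ell$ with $3p^\ell<1$. A \emph{skeleton} is obtained from a $4$-regular $h_4$-expander by replacing each edge with a path of length $\ell$. If $H$ is a skeleton, comparison with a subcritical branching process shows that the component of any vertex in $H_p$ has bounded expected size. So \whp{} all components have order $o(|H|)$. Moreover, $H$ is an $h'$-expander for some $h'=h'(p)\le h_4$. Indeed, let $X$ be a side of a cut that contains at most half of the branch vertices. It contains at most $|\partial X|/h_4$ of them, and each subdivided edge meeting $X$ has an end in $X$ or contains an edge of $\partial X$. Thus $|X|\le(\ell+1)(4/h_4+1)|\partial X|$.

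\begin{proof}[Proof of Theorem \ref{th:girth}(b)]
Let $H$ be a large skeleton of girth at least $g$. Let $F$ be a $d$-regular graph of girth at least $g$ on $N(g)$ vertices; it is connected by minimality. The block of $x\in V(H)$ is a copy of $F$ with $\deg(x)/2\le2$ edges outside a spanning tree deleted, and the edges of $H$ at $x$ are attached to the freed ends. The resulting graph $G$ is $d$-regular and has girth at least $g$, and \whp{} $|L_1|=o(n)$. If a set $U$ with $|U|\le n/2$ contains $s$ blocks and splits $s'$ blocks, then
\[
|\partial U|\ge\max\{s',h's-4s'\}\ge\frac{h'(s+s')}6\ge\frac{h'|U|}{6N(g)}.\qedhere
\]
\end{proof}

For Theorem \ref{th:tight} we use expanders as blocks. Let $h=h_d/2$.

\begin{lemma}\label{l:blow}
For all $c>0$ and $g$ there are $\nu>0$ and an even integer $B$ with the following property. Let $H$ be a loopless multigraph with positive even degrees and with even vertex weights $N_x\ge B\deg(x)$. Let $\Psi(k)$ be the least size of a cut of $H$ whose two sides both have weight at least $k$. Then the vertices $x$ can be replaced by blocks of order $N_x$ so that the resulting graph $G$ is $d$-regular, has girth at least $g$, satisfies \ref{q:local} with $K=\nu\min_xN_x$, and satisfies
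\begin{equation}\label{eq:blow}
|\partial U|\ge h\min\{|U|/2,\Psi(|U|/2)\}\qquad\text{whenever }|U|\le n/2.
\end{equation}
The block of $x$ arises by deleting $\deg(x)/2$ edges from a connected $d$-regular graph that satisfies \ref{q:local} with the same $K$.
\end{lemma}
\begin{proof}
Let $R\ge\max\{g,2/h,2/c\}$ be even. For each $x$, take a $d$-regular graph on $N_x$ vertices from Lemma \ref{l:known}(iii), applied with $c/2$ and $R$. If $B$ is large, we can delete $\deg(x)/2$ of its edges at pairwise distance at least $R$. Call their ends \emph{terminals}, and attach one edge of $H$ to each. Within a block, terminals are at pairwise distance at least $R$, so $G$ has girth at least $R$.

Let $U$ be a connected subset of a block. If $|U|\le R$, then $U$ induces a tree with at most one terminal. Otherwise $U$ has at most $2|U|/R$ terminals. It follows that every block is an $h$-expander. Also, if $|U|\le\nu N_x$, then in both cases $e(U)$ plus half the number of terminals in $U$ is at most $(1+c)|U|$. Summing this over the components that a set induces within the blocks gives \ref{q:local}.

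Now let $|U|\le n/2$. Let $U'$ be the union of the blocks with more than half of their vertices in $U$, and let $\Delta=|U\triangle U'|$. The set $\partial U$ has at least $h\Delta$ edges within blocks, and at least $|\partial U'|-\Delta$ edges between blocks. So $|\partial U|\ge h\max\{\Delta,|\partial U'|\}$. If $\Delta<|U|/2$, then $U'$ and its complement both have at least $|U|/2$ vertices. This proves \eqref{eq:blow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tight}]
We may assume that $c\le c_0$, where $c_0$ is from Lemma \ref{l:hit}.

\smallskip\noindent\emph{Part (a).} The sequence $f(2^j)/2^j$ is non-increasing, and it tends to zero because the series diverges. So we can choose $k_0$ with $f(k)\le hk/2$ for $k\ge k_0$. Given $g$ and $\alpha$, take $B$ from Lemma \ref{l:blow}, and let $r=\lceil2/\alpha\rceil$ and $f_j=8Brf(2^j)/h$. Fix $j_0\ge1$ with $f_{j_0}\le2^{j_0}$.

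We define series-parallel multigraphs $H_j$, $j\ge j_0$, each with two \emph{poles}. Let $H_{j_0}$ consist of $w_{j_0}=2^{j_0}$ parallel edges. If $w_j<f_{j+1}$, let $H_{j+1}$ be two copies of $H_j$ in parallel, and let $w_{j+1}=2w_j$. Otherwise let $H_{j+1}$ be two copies in series, and let $w_{j+1}=w_j$. By induction, $H_j$ is the edge-disjoint union of $w_j$ paths of length $2^j/w_j$ between its poles, and $f_j\le w_j\le\max\{2^{j_0},2f_j\}$. Thus $\sum_j1/w_j=\infty$. The parallel steps contribute a geometric series, so the sum over the series steps diverges too.

Let $\pi_j$ be the probability that the poles are joined in $(H_j)_p$. The non-negative quantity $-\log(1-\pi_j)/w_j$ is unchanged by a parallel step. In a series step $\pi_{j+1}=\pi_j^2$, so it decreases by $\log(1+\pi_j)/w_j$. It follows that $\liminf\pi_j=0$.

Let $J\to\infty$ along a sequence with $\pi_J\to0$. Let $H$ consist of $r$ copies of $H_J$ in series, and apply Lemma \ref{l:blow} with $N_x=B\deg(x)$, so that $n=2Br2^J$. With probability at least $1-r\pi_J$, none of the $r$ copies has its poles joined. In that case $|L_1|\le2n/r\le\alpha n$.

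It remains to bound $\Phi$. We claim that $\Psi(B2^j)\ge w_j$ for $j_0\le j\le J$. View $H$ as an edge-disjoint union of copies of $H_j$, and consider a cut whose sides both have degree sum at least $2^j$. If it separates the poles of some copy, it has at least $w_j$ edges. Otherwise one side $X$ contains no pole. Each of the pole-to-pole paths contributes at most $2\cdot2^j/w_j$ to the degree sum of $X$. So at least $w_j/2$ of them meet $X$, and each of these crosses the cut twice. This proves the claim.

Given $k_0\le k\le n/2$, let $j$ be the least integer with $j\ge j_0$ and $k\le4Br2^j$. Then $j\le J$. If $j>j_0$, then $k/2\ge B2^j$, so $\Psi(k/2)\ge w_j$. The same holds if $j=j_0$, since every nontrivial cut of $H$ has at least $w_{j_0}$ edges. Moreover, $f(k)\le8Brf(2^j)\le hw_j$. By \eqref{eq:blow}, every set of size $k$ has at least $f(k)$ boundary edges, as required.

\smallskip\noindent\emph{Part (b).} Let $N$ be the largest even integer not exceeding $hh'/(2b)$. Apply Lemma \ref{l:blow} to a skeleton with $(1+o(1))n/N\to\infty$ vertices and with all weights equal to $N$. For small $\kappa$ we have $N\ge4B$ and $\nu N\ge\kappa/b$. Since $\Psi(k)\ge h'k/N$, \eqref{eq:blow} shows that $G$ is a $b$-expander. As $H$ is a skeleton, \whp{} $|L_1|=o(n)$.

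\smallskip\noindent\emph{Part (c).} Let $w=\Theta(\log(bn))$ be the largest integer with $(1-p)^{4w}\ge(bn)^{-1/2}$, and let $N$ be the largest even integer not exceeding $hh'w/(2b)$. For small $\kappa$, the ratio $N/w$ is as large as we wish, and $\nu N\ge\kappa\log(bn)/b$. Let $H$ be a $4$-regular $h'$-expander on $M=\lfloor n/N\rfloor=\Omega(bn/\log(bn))$ vertices, with each edge repeated $w$ times. Apply Lemma \ref{l:blow} with all weights equal to $N$. Since $\Psi(k)\ge h'wk/N$, the graph $G$ is a $b$-expander.

Apply Lemma \ref{l:hit} to a block with its $2w$ deleted edges restored, with $X$ its whole vertex set, and condition on these edges being absent. This shows that the percolated block has a component of order larger than $\nu N$ with probability at least $1-3e^{-\gamma_0N}(1-p)^{-2w}\ge1/2$. Independently, all $4w$ edges leaving the block are absent with probability at least $(bn)^{-1/2}$. There are at least $M/5$ pairwise non-adjacent blocks, and for these the events are independent. Since $M(bn)^{-1/2}\to\infty$, \whp{} both events occur for at least two blocks, and then $|L_2|>\nu N$.
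\end{proof}

\section{Discussion}\label{s:discuss}
On a $d$-regular $b$-expander with $b$ small and fixed, local sparsity matters at two scales. Sparsity up to size $\Theta(1/b)$ guarantees a giant component of the expected order and a logarithmic second component. Sparsity up to size $\Theta(\log n/b)$ also guarantees the leading constant $1/I$ for the second component. By Theorem \ref{th:tight}, neither scale can be lowered by more than a constant factor.

Several questions remain. We have not optimised the factor $g^{11}$ in Theorem \ref{th:girth}, and we do not know whether a constant would do. Our constants depend poorly on $\lambda-1$, so the proof gives little in the barely supercritical regime, where it would be interesting to find the right sparsity scale. Finally, for graphs that are not locally tree-like, one may ask whether Theorem \ref{th:main}(b) persists when \ref{q:local} is replaced by the assumption that, at some $q<p$, every vertex lies in a component of order at least $K$ with probability bounded away from zero.

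\begin{thebibliography}{99}\small
\bibitem{AKS82} M. Ajtai, J. Koml\'os and E. Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica}, 2:1--7, 1982.
\bibitem{ABS04} N. Alon, I. Benjamini and A. Stacey. Percolation on finite graphs and isoperimetric inequalities. \emph{Ann. Probab.}, 32:1727--1745, 2004.
\bibitem{AHL02} N. Alon, S. Hoory and N. Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.}, 18:53--57, 2002.
\bibitem{BBLR12} I. Benjamini, S. Boucheron, G. Lugosi and R. Rossignol. Sharp threshold for percolation on expanders. \emph{Ann. Probab.}, 40:130--145, 2012.
\bibitem{BNP11} I. Benjamini, A. Nachmias and Y. Peres. Is the critical percolation probability local? \emph{Probab. Theory Related Fields}, 149:261--269, 2011.
\bibitem{B88} B. Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.}, 9:241--244, 1988.
\bibitem{DERST} S. Diskin, P. Easo, R. R. Radhakrishnan, B. Sudakov and V. Tassion. Supercritical sharpness of percolation. arXiv:2603.03257, 2026.
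\bibitem{DKKM} S. Diskin, M. Kang, M. Krivelevich and I. Markbreit. Combinatorial properties of the giant under supercritical percolation. arXiv:2611.24606, 2026.
\bibitem{DK} S. Diskin and M. Krivelevich. Components, large and small, are as they should be II: supercritical percolation on regular graphs of constant degree. arXiv:2408.04599, 2024.
\bibitem{DKM} S. Diskin, M. Krivelevich and I. Markbreit. Supercritical site percolation on regular graphs. arXiv:2603.19038, 2026.
\bibitem{ER60} P. Erd\H{o}s and A. R\'enyi. On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 5:17--61, 1960.
\bibitem{ES63} P. Erd\H{o}s and H. Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.
\bibitem{HST} I. Hartarsky, F. Severo and A. Teixeira. Weighted isoperimetry implies percolation. arXiv:2609.07768, 2026.
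\bibitem{HLW06} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43:439--561, 2006.
\bibitem{H23} T. Hutchcroft. Transience and anchored isoperimetric dimension of supercritical percolation clusters. \emph{Electron. J. Probab.}, 28, 2023.
\bibitem{KS96} D. R. Karger and C. Stein. A new approach to the minimum cut problem. \emph{J. ACM}, 43:601--640, 1996.
\bibitem{KLS20} M. Krivelevich, E. Lubetzky and B. Sudakov. Asymptotics in percolation on high-girth expanders. \emph{Random Structures Algorithms}, 56:927--947, 2020.
\bibitem{P08} B. Pittel. Edge percolation on a random regular graph of low degree. \emph{Ann. Probab.}, 36:1359--1389, 2008.
\bibitem{W99} N. C. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics, 1999}, pages 239--298. Cambridge University Press, 1999.
\end{thebibliography}
\end{document}
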